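\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, amsfonts}

\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the mean square formula in the two-dimensional divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $1\leq a<b$ be coprime integers, and let
$\Delta_{a,b}(x)$ be the error term in counting the pairs of positive
integers with $h^ar^b\leq x$. We give a short proof of the asymptotic
formula of Zhai and Cao for the mean square of $\Delta_{a,b}(x)$. It
uses the functional equation of $\zeta(s)$, Plancherel's theorem and
the spacing of rational numbers. It also gives a smaller remainder
term than the earlier proofs.

\section{\bf Introduction}

Fix coprime integers $1\leq a<b$ and write $k:=a+b$. Let $d_{a,b}(n)$
be the number of representations $n=h^ar^b$ in positive integers $h,r$.
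The two-dimensional divisor problem concerns the function
$$\Delta_{a,b}(x):=\sum_{n\leq x}d_{a,b}(n)-\zeta(b/a)x^{1/a}-\zeta(a/b)x^{1/b},$$
which is expected to be $O(x^{1/(2k)+\varepsilon})$ for every
$\varepsilon>0$.

The limiting case $a=b=1$ is Dirichlet's divisor problem. There the
expected bound holds in mean square, by Cram\'er's formula \cite{Cr}
\begin{equation}\label{cramer}
\int_1^T\Delta_{1,1}^2(x)\,dx=\frac{\zeta^4(3/2)}{6\pi^2\zeta(3)}T^{3/2}
+O(T^{5/4+\varepsilon}).
\end{equation}
Tong \cite{To} later reduced this remainder to $O(T\log^5T)$.

For $a<b$, Ivi\'c \cite{I} showed that $\int_1^T\Delta_{a,b}^2(x)\,dx$
is both $O(T^{1+1/k+\varepsilon})$ and $\Omega(T^{1+1/k})$, and
predicted an asymptotic formula. Zhai and Cao \cite{ZC} confirmed the
prediction in the form
\begin{equation}\label{zc}
\int_1^T\Delta_{a,b}^2(x)\,dx=c_{a,b}T^{1+\frac1k}
+O\big(T^{1+\frac1k-\frac{a}{2bk(k-1)}}\log^{7/2}T\big).
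\end{equation}
They express $\Delta_{a,b}(x)$ through sums of fractional parts, and
turn these into a formula of Voronoi type by van der Corput's
$B$-process. Cao, Tanigawa and Zhai \cite{CTZ} doubled the saving in
the exponent, up to $\varepsilon$, by using an identity of Tong type
and the fourth moment of $\zeta(s)$. The best remainder that we know of
is
\begin{equation}\label{jz}
O\big(T^{1+\frac1k-\frac{a}{bk(k-1)}}\log^{4}T\big),
\end{equation}
which Jia and Zhai \cite{JZ} obtained by refining the method of
\cite{ZC}. That method is extended to congruence conditions in
\cite{GLLZ}.

Our purpose is to give a simpler proof of \eqref{zc}. It leads to the
following statement.

\medskip
{\bf Theorem.} {\it Let $1\leq a<b$ be fixed coprime integers and
$k=a+b$. For $T\geq2$ we have
\begin{equation}\label{main}
\int_1^T\Delta_{a,b}^2(x)\,dx=c_{a,b}T^{1+\frac1k}
+O\big(T^{1+\frac1k-\frac{1}{k(k-1)}}\log^{3}T\big),
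\end{equation}
where}
$$c_{a,b}:=\frac{a^{b/k}b^{a/k}}{2(k+1)\pi^2}\sum_{n=1}^\infty g^2(n),
\qquad g(n):=\sum_{n=h^ar^b}h^{-\frac{a+2b}{2k}}r^{-\frac{2a+b}{2k}}.$$

{\bf Remark 1.} As $a<b$, the Theorem implies both \eqref{zc} and
\eqref{jz}. For $a=1$, $b=2$ the exponents of $T$ in the remainders
\eqref{zc}, \eqref{jz} and \eqref{main} are $31/24$, $5/4$ and $7/6$.
The series defining $c_{a,b}$ is evaluated in Lemma 4.1.

\medskip
{\bf Remark 2.} The outline is the usual one, followed also in
\cite{ZC}: approximate the error term by a sum of cosines, then square
and integrate. Both steps are shortened here.

In the first step, the leading term of Stirling's formula matches the
gamma factor of $\zeta(as)\zeta(bs)$ with the Mellin transform of one
cosine. The difference is square integrable on a line where the dual
Dirichlet series converges absolutely, so Plancherel's theorem disposes
of it. We need no $B$-process, no saddle point analysis and no moment
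of $\zeta(s)$.

In the second step, all the off-diagonal terms are estimated together,
with one dyadic parameter in place of the four-parameter counting lemma
of \cite{ZC}. We cancel common factors first and then exploit the
spacing of the larger pair of variables. This is the source of the
better exponent.

\medskip
{\bf Remark 3.} The individual devices are not new. Comparing a product
of gamma functions with a single one is classical; see Chandrasekharan
and Narasimhan \cite{CN}. So is the use of Plancherel's theorem in
divisor problems; see \cite[\S12.5]{Ti} and \cite{I}. Replacing the
error term by a very short average is the basis of Tong's method
\cite{To,CTZ}. The spacing of reduced fractions is used in the same way
by Fouvry and Iwaniec \cite[Lemma 1]{FI}, and was brought into this
problem in \cite{ZC}. We assume no result from these papers. Only
textbook facts are quoted.

\medskip
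{\bf Notations.} Implied constants depend at most on $a$ and $b$. We
write $s=\sigma+it$, and $\int_{(c)}$ is taken upwards along the line
$\sigma=c$. Put
$$\alpha:=\frac ak,\quad \beta:=\frac bk,\quad \lambda_n:=n^{1/k},\quad
\omega:=2\pi\alpha^{-\alpha}\beta^{-\beta},\quad
A:=\frac{(\alpha^\beta\beta^\alpha)^{1/2}}{\pi}.$$
Thus $\alpha+\beta=1$, $k\geq3$, and
\begin{equation}\label{g}
g(n)=\lambda_n^{1/2}\sum_{n=h^ar^b}\frac1{hr}.
\end{equation}
It follows that for $\sigma<0$ we have the absolutely convergent series
\begin{equation}\label{G}
G(s):=\sum_{n=1}^\infty g(n)\lambda_n^{s-1/2}=\zeta(1-\alpha s)\zeta(1-\beta s).
\end{equation}

\section{\bf Two classical Lemmas}

Lemma 2.1 records the functional equation of $\zeta(s)$ and two
instances of Stirling's formula; see \cite[\S\S2.1, 4.12, 5.1]{Ti}.
Lemma 2.2 is the Mellin transform of the cosine, stated for test
functions so that all later integrals converge absolutely.

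\medskip
{\bf Lemma 2.1.} {\it We have $\zeta(s)=\chi(s)\zeta(1-s)$, where
$$\chi(s):=2^s\pi^{s-1}\sin(\pi s/2)\Gamma(1-s).$$
As $t\to+\infty$ in a fixed vertical strip, $\zeta(s)$ is bounded by a
power of $t$, and}
\begin{align*}
\chi(s)&=(2\pi/t)^{s-1/2}e^{i(t+\pi/4)}\big(1+O(1/t)\big),\\
C(s):=\Gamma(1/2-s)\cos(\pi s/2)&=(\pi/2)^{1/2}\,t^{-s}e^{it}\big(1+O(1/t)\big).
\end{align*}

{\bf Lemma 2.2.} {\it Let $\varphi\in C_c^\infty(0,\infty)$. The entire
function
$$\Phi(s):=\int_0^\infty\varphi(y)y^{s-1/2}\,dy$$
decays faster than any power of $|t|$ in vertical strips, and for
$\xi>0$}
$$\int_0^\infty\varphi(y)\cos\Big(\xi y-\frac\pi4\Big)dy
=\frac1{2\pi i}\int_{(-1/4)}C(s)\Phi(s)\xi^{s-1/2}\,ds.$$

\begin{proof}
Call the left side $I(\xi)$. Repeated integration by parts gives the
rapid decay of both $\Phi(s)$ and $I(\xi)$. For $|\sigma|<1/2$ we have
Euler's integral
$$\int_0^\infty\cos\Big(\xi y-\frac\pi4\Big)\xi^{-s-1/2}\,d\xi=C(s)y^{s-1/2},$$
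which converges uniformly for $y$ in the support of $\varphi$. Hence
$\int_0^\infty I(\xi)\xi^{-s-1/2}d\xi=C(s)\Phi(s)$, and Mellin
inversion gives the assertion.
\end{proof}

\section{\bf A Voronoi type formula in mean square}

In this section we approximate the normalized error term
$$F(y):=y^{-1/2}\Big(\Delta_{a,b}(y^k)-\frac14\Big)\qquad(y>0)$$
by a finite sum of cosines. We begin with an exact identity.

\medskip
{\bf Lemma 3.1.} {\it There is a function $E$ with
$\int_0^\infty|E(y)|^2y^{1/2}dy<\infty$ such that, for every
$\varphi\in C_c^\infty(0,\infty)$,}
$$\int_0^\infty\big(F(y)-E(y)\big)\varphi(y)\,dy
=A\sum_{n=1}^\infty g(n)\int_0^\infty\varphi(y)
\cos\Big(\omega\lambda_ny-\frac\pi4\Big)dy.$$

\begin{proof}
By Mellin inversion,
$$\int_{\lambda_n}^\infty\varphi(y)y^{-1/2}\,dy
=\frac1{2\pi i}\int_{(k+1)}\lambda_n^{-s}\,\Phi(s)\frac{ds}s.$$
Multiply by $d_{a,b}(n)$ and sum over $n$. This produces the factor
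$\zeta(\alpha s)\zeta(\beta s)$ on the right. Now move the line of
integration to $\sigma=-1/4$. The residues of
$\zeta(\alpha s)\zeta(\beta s)y^s/s$ at $s=1/\alpha$, $1/\beta$, $0$
are $\zeta(b/a)y^{k/a}$, $\zeta(a/b)y^{k/b}$, $1/4$. So the functional
equation and \eqref{G} give
\begin{equation}\label{shift}
\int_0^\infty F(y)\varphi(y)\,dy=\frac1{2\pi i}\int_{(-1/4)}
\frac{\chi(\alpha s)\chi(\beta s)}{s}\,G(s)\Phi(s)\,ds.
\end{equation}

Define $R(s)$ by
\begin{equation}\label{split}
\frac{\chi(\alpha s)\chi(\beta s)}{s}=A\omega^{s-1/2}C(s)+R(s).
\end{equation}
By Lemma 2.1, as $t\to+\infty$, the left side and the first term on the
right are both of the form
$$\frac{\sqrt{\alpha\beta}}{2\pi}\Big(\frac\omega t\Big)^se^{it}\big(1+O(1/t)\big).$$
On the line $\sigma=-1/4$ the function $R$ is continuous and
$R(\bar s)=\overline{R(s)}$. Therefore $R(s)\ll(1+|t|)^{-3/4}$ on this
line.

Insert \eqref{split} into \eqref{shift}. In the first term we expand
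$G(s)$ by \eqref{G} and apply Lemma 2.2 with $\xi=\omega\lambda_n$.
This gives the series in the statement. As for the second term, $G$ is
bounded on $\sigma=-1/4$, so $RG$ is square integrable there. By
Plancherel's theorem the integral
$$f(u):=\frac1{2\pi}\int_{-\infty}^\infty(RG)\Big(-\frac14+it\Big)e^{itu}\,dt$$
converges in $L^2(\mathbb R)$, and the second term contributes
$\int_0^\infty E(y)\varphi(y)dy$ with $E(y):=y^{-3/4}f(\log y)$.
Finally, $\int_0^\infty|E(y)|^2y^{1/2}dy=\int_{\mathbb R}|f(u)|^2du$ is
finite.
\end{proof}

{\bf Lemma 3.2.} {\it Let $Y\geq2$, $\delta:=Y^{-2k}$ and
$N:=\delta^{-3k}$. There are weights $w_n\in[-1,1]$ with
$w_n=1+O(\delta\lambda_n)$ such that the sum
$$V(y):=A\sum_{n\leq N}w_ng(n)\cos\Big(\omega\lambda_ny-\frac\pi4\Big)$$
satisfies $\int_1^Y|F(y)-V(y)|^2dy\ll1$.}

\begin{proof}
Fix once and for all an even smooth function $\rho\geq0$, supported in
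$[-1,1]$ and with integral $1$. Put
$$\widetilde F(y):=\int_{-1}^1F(y+\delta u)\rho(u)\,du,\qquad
w_n:=\int_{-1}^1\cos(\omega\lambda_n\delta u)\rho(u)\,du,$$
and define $\widetilde E$ in the same way as $\widetilde F$. The $w_n$
clearly have the stated properties. For $1\leq y\leq Y$, Lemma 3.1 with
$\varphi(z)=\delta^{-1}\rho((z-y)/\delta)$ reads
$$\widetilde F(y)-\widetilde E(y)
=A\sum_{n=1}^\infty w_ng(n)\cos\Big(\omega\lambda_ny-\frac\pi4\Big).$$
If $n>N$, then $\lambda_n>\delta^{-3}$, and two integrations by parts
give $w_n\ll(\delta\lambda_n)^{-2}\leq\delta/\lambda_n$. These terms
add up to $O(\delta\,G(-1/2))=O(\delta)$. Thus
$$F-V=(F-\widetilde F)+\widetilde E+O(\delta)\qquad\text{on }[1,Y].$$

By Cauchy's inequality,
$\int_1^Y|\widetilde E|^2dy\leq\int_{1/2}^\infty|E|^2dy\ll1$. Next,
$\sum_{n\leq x}d_{a,b}(n)$ is non-decreasing and at most
$\zeta(b/a)x^{1/a}$. So on $[1/2,2Y]$ the supremum of $|F|$ and the
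total variation of $F$ are both $O(Y^k)$. For $|v|\leq\delta$ this
gives
$$\int_1^Y|F(y+v)-F(y)|^2dy\leq2\sup|F|\cdot|v|\operatorname{Var}(F)
\ll\delta Y^{2k}=1.$$
Hence $\int_1^Y|F-\widetilde F|^2dy\ll1$, again by Cauchy's inequality.
\end{proof}

\section{\bf On the diagonal sum}

The series in $c_{a,b}$ can be summed directly.

\medskip
{\bf Lemma 4.1.} {\it The series
$\sum_{n\geq1}g^2(n)\lambda_n^{\eta}$ converges for $0\leq\eta<a/b$.
With $\kappa:=k-ab/k$ we have}
$$\sum_{n=1}^\infty g^2(n)
=\frac{\zeta(1+\alpha)\zeta(1+\beta)\zeta^2(\kappa)}{\zeta(2\kappa)}.$$

\begin{proof}
Since $(a,b)=1$, the equation $h_1^ar_1^b=h_2^ar_2^b$ means that
$h_1/h_2=(u/v)^b$ and $r_2/r_1=(u/v)^a$ for a reduced fraction $u/v$.
So its solutions are given, once each, by
$$h_1=pu^b,\quad h_2=pv^b,\quad r_1=qv^a,\quad r_2=qu^a,$$
where $p,q,u,v$ are positive integers and $(u,v)=1$. By \eqref{g},
$$\sum_{n=1}^\infty g^2(n)\lambda_n^\eta
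=\sum_{p=1}^\infty p^{(1+\eta)\alpha-2}\sum_{q=1}^\infty q^{(1+\eta)\beta-2}
\sum_{(u,v)=1}(uv)^{(1+\eta)a\beta-k}.$$
We have $(1+\eta)\alpha<(1+\eta)\beta<1$, so all three exponents are
less than $-1$. Taking $\eta=0$ gives the stated value.
\end{proof}

\section{\bf On the off-diagonal sum}

For $Y,N\geq2$ define
$$S(Y,N):=\sum_{\substack{m,n\leq N\\ m\neq n}}g(m)g(n)
\min\Big(1,\frac1{Y|\lambda_m-\lambda_n|}\Big).$$
We shall bound this sum by applying twice the inequality
\begin{equation}\label{gap}
\Big|\log\frac mn\Big|\geq\frac1{2\min(m,n)}\geq\frac1{2\sqrt{mn}},
\end{equation}
valid for all distinct positive integers $m,n$.

\medskip
{\bf Lemma 5.1.} {\it We have}
$$S(Y,N)\ll Y^{-1/(k-1)}\log^3N+Y^{-1}\log^4N.$$

\begin{proof}
Expand $g(m)g(n)$ by \eqref{g}, writing $m=h_1^ar_1^b$ and
$n=h_2^ar_2^b$. Each quadruple has the weight
$\sqrt{\lambda_m\lambda_n}/(h_1h_2r_1r_2)$. If we multiply $h_1,h_2$ by
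an integer $p\geq1$ and $r_1,r_2$ by an integer $q\geq1$, the weight is
multiplied by $p^{\alpha-2}q^{\beta-2}$ and the minimum does not
increase. At the cost of a factor $\zeta(2-\alpha)\zeta(2-\beta)$, we
may therefore assume that $(h_1,h_2)=(r_1,r_2)=1$. Put
$$\ell:=\log\frac{\lambda_m}{\lambda_n}
=\alpha\log\frac{h_1}{h_2}+\beta\log\frac{r_1}{r_2}.$$
Then $|\lambda_m-\lambda_n|=2\sqrt{\lambda_m\lambda_n}\,|\sinh(\ell/2)|
\geq\sqrt{\lambda_m\lambda_n}\,|\ell|$, and so
\begin{equation}\label{S}
S(Y,N)\ll\sum_{\substack{h_1,h_2,r_1,r_2\leq N,\ \ell\neq0\\
(h_1,h_2)=(r_1,r_2)=1}}\frac1{h_1h_2r_1r_2}
\min\Big(\sqrt{\lambda_m\lambda_n},\frac1{Y|\ell|}\Big).
\end{equation}

The rest of the argument does not use $a<b$, so by symmetry it is
enough to treat the terms with $h_1h_2\leq r_1r_2$. Fix $h_1,h_2$ and
$M\in\{1,2,4,\dots\}$, and consider those terms for which
$M\leq\sqrt{r_1r_2}<2M$. We make two observations about them.

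(i) We have $\sqrt{\lambda_m\lambda_n}\leq\sqrt{r_1r_2}<2M$, that is,
$\sqrt{mn}<(2M)^k$. Hence $|\ell|\gg M^{-k}$ by \eqref{gap}, and each
minimum in \eqref{S} is
$$\ll\min(M,M^k/Y)\leq M^{\frac{k-2}{k-1}}(M^k/Y)^{\frac1{k-1}}
=M^2Y^{-1/(k-1)}.$$

(ii) Two different coprime pairs $r_1,r_2$ and $r_1',r_2'$ have
$r_1r_2'\neq r_2r_1'$. By \eqref{gap}, their values of $\ell$ differ by
$$\beta\Big|\log\frac{r_1r_2'}{r_2r_1'}\Big|\geq\frac{\beta}{8M^2}.$$

On each side of $0$, apply (i) to the value of $\ell$ nearest to $0$.
By (ii), the $j$-th value after it satisfies $|\ell|\gg j/M^2$. Since
$r_1r_2\geq M^2$, the terms under consideration contribute
$$\ll\frac1{h_1h_2M^2}\Big(M^2Y^{-1/(k-1)}+\sum_{j\leq N^2}\frac{M^2}{Yj}\Big)
\ll\frac{Y^{-1/(k-1)}+Y^{-1}\log N}{h_1h_2}.$$
It remains to sum over $h_1,h_2\leq N$ and over the $O(\log N)$ values
of $M$.
\end{proof}

\section{\bf Proof of the Theorem}

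We may assume that $Y:=T^{1/k}\geq2$. Take $\delta$, $N$, $w_n$ and $V$
from Lemma 3.2, and note that $\log N\ll\log Y$. We use the norm
$$\|f\|^2:=Y^{-k-1}\int_1^Y|f(y)|^2y^k\,dy.$$

\subsection{\bf Mean square of $V(y)$}

Let $J(\xi):=Y^{-k-1}\int_1^Ye^{i\omega\xi y}y^k\,dy$. Then
$J(0)=1/(k+1)+O(1/Y)$, and an integration by parts shows that
$J(\xi)\ll\min(1,1/(Y|\xi|))$. Multiplying out the cosines, we get
$$\|V\|^2=\frac{A^2}2\sum_{m,n\leq N}w_mw_ng(m)g(n)
\big(\operatorname{Re}J(\lambda_m-\lambda_n)
+\operatorname{Im}J(\lambda_m+\lambda_n)\big).$$

Since $\lambda_m+\lambda_n\geq\sqrt{\lambda_m\lambda_n}$, it follows
from \eqref{g} that the imaginary parts contribute
$$\ll Y^{-1}\Big(\sum_{h,r\leq N}\frac1{hr}\Big)^2\ll Y^{-1}\log^4Y.$$
The real parts with $m\neq n$ contribute $O(S(Y,N))$. For the terms
with $m=n$, observe that
$1-w_n^2\ll\min(1,\delta\lambda_n)\leq(\delta\lambda_n)^{1/k}$ when
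$n\leq N$, while $1\leq(\delta\lambda_n)^{1/k}$ when $n>N$. As
$\delta^{1/k}=Y^{-2}$, Lemma 4.1 with $\eta=1/k$ gives
$$\sum_{n\leq N}w_n^2g^2(n)=\sum_{n=1}^\infty g^2(n)+O(Y^{-2}).$$
Now apply Lemma 5.1. Since $kA^2=a^{b/k}b^{a/k}/\pi^2$ and $k\geq3$, we
obtain
\begin{equation}\label{V}
k\|V\|^2=c_{a,b}+O\big(Y^{-1/(k-1)}\log^3Y\big).
\end{equation}

\subsection{\bf Completion of the proof}

Put $D(y):=y^{-1/2}\Delta_{a,b}(y^k)=F(y)+\frac14y^{-1/2}$. Lemma 3.2
gives $\|F-V\|\ll Y^{-1/2}$, and clearly $\|y^{-1/2}\|\leq Y^{-1/2}$.
So $\|D-V\|\ll Y^{-1/2}$. Since $\|V\|\ll1$ by \eqref{V}, the triangle
inequality yields
$$\|D\|^2=\|V\|^2+O(Y^{-1/2}).$$
Here $Y^{-1/2}\leq Y^{-1/(k-1)}$, because $k\geq3$. Substituting
$x=y^k$ and using \eqref{V}, we conclude that
$$\int_1^T\Delta_{a,b}^2(x)\,dx=kY^{k+1}\|D\|^2
=c_{a,b}Y^{k+1}+O\big(Y^{k+1-\frac1{k-1}}\log^3Y\big).$$
This is \eqref{main}. \qed

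\begin{thebibliography}{99}

\bibitem{CTZ} X. Cao, Y. Tanigawa and W. Zhai, Mean square of the error
term in the asymmetric multidimensional divisor problem, Funct. Approx.
Comment. Math. {\bf 54} (2016), 173--193; arXiv:1501.04270.

\bibitem{CN} K. Chandrasekharan and R. Narasimhan, The approximate
functional equation for a class of zeta-functions, Math. Ann.
{\bf 152} (1963), 30--64.

\bibitem{Cr} H. Cram\'er, \"Uber zwei S\"atze des Herrn G. H. Hardy,
Math. Z. {\bf 15} (1922), 201--210.

\bibitem{FI} E. Fouvry and H. Iwaniec, Exponential sums with monomials,
J. Number Theory {\bf 33} (1989), 311--333.

\bibitem{GLLZ} Z. Guo, J. Li, L. Long and M. Zhang, On the mean square
of the error term for the asymmetric two-dimensional divisor problem
with congruence conditions, arXiv:2511.07121 (2025).

\bibitem{I} A. Ivi\'c, The general divisor problem, J. Number Theory
{\bf 27} (1987), 73--91.

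\bibitem{JZ} L. Jia and W. Zhai, On the mean square of the error term
for the number of lattice points in a two-dimensional area,
arXiv:2503.14176 (2025).

\bibitem{Ti} E. C. Titchmarsh, The theory of the Riemann zeta-function,
2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{To} K. C. Tong, On divisor problems III, Acta Math. Sinica
{\bf 6} (1956), 515--541.

\bibitem{ZC} W. Zhai and X. Cao, On the mean square of the error term
for the asymmetric two-dimensional divisor problem (I), Monatsh. Math.
{\bf 159} (2010), 185--209; arXiv:0806.3902.

\end{thebibliography}
\end{document}
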